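\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\IS}{\mathsf I\Sigma^0_2}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}

\title[Conservativity at all finite types]{Weak K\H{o}nig's lemma is conservative for well-ordering principles of all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

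\begin{abstract}
Freund and Uftring have shown that $\WKL$ and $\RCA$ derive the same $\Pi^1_1$-statements from the assumption that a linear order is well-founded. We prove that this remains true under the assumption that a functor is a dilator or, more generally, a ptyx of any finite type. Hence weak K\H{o}nig's lemma can be eliminated from proofs of higher-order well-ordering principles, which reach all levels of the analytical hierarchy. The result becomes false when dilators are replaced by arbitrary computable transformations of well-orders.
\end{abstract}

\maketitle

\section{Introduction}

In reverse mathematics, arguments by compactness are represented by weak K\H{o}nig's lemma, which asserts that every infinite binary tree has a path. Adding it to the base theory $\RCA$ of computable mathematics produces the theory $\WKL$ (see~\cite{simpson} for background). The two theories differ, since the paths need not be computable. Nevertheless, they agree on many statements. By a theorem of L.~Harrington, they have the same $\Pi^1_1$-consequences. S.~Simpson, K.~Tanaka and T.~Yamazaki~\cite{sty} extended this to arithmetical problems with unique solutions. More recently, A.~Freund and P.~Uftring~\cite[Theorem~3.1]{fu} proved that $\WKL$ is conservative over $\RCA$ for the statements
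\begin{equation}\label{eq:fu}
\forall X\big(\text{``$X$ is a well-order''}\to\psi(X)\big)\quad\text{with}\quad\psi\in\Pi^1_1.
\end{equation}
A version for fixed primitive recursive $X$ had been recorded by A.~Kreuzer and K.~Yokoyama~\cite{ky}. The statements~(\ref{eq:fu}) include the well-ordering principles, which say that some computable transformation maps well-orders to well-orders.

Well-orders form the ground level in J.-Y.~Girard's hierarchy of ptykes~\cite{girard-pi2,girard-II}. A $0$-ptyx is a well-order, and an $(n+1)$-ptyx is a suitably uniform functor that maps $n$-ptykes to well-orders. The $1$-ptykes are known as dilators. Being an $n$-ptyx is a $\Pi^1_{n+1}$-property. The present paper extends the theorem of Freund and Uftring to the entire hierarchy. We show (Theorem~\ref{thm:main}) that $\WKL$ is conservative over $\RCA$ for all statements
\begin{equation}\label{eq:main}
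\forall P_1\ldots\forall P_k\Big(\bigwedge_{1\leq i\leq k}\text{``$P_i$ is an $n_i$-ptyx''}\to\psi(P_1,\ldots,P_k)\Big)\quad\text{with}\quad\psi\in\Pi^1_1,
\end{equation}
where $n_1,\ldots,n_k$ are arbitrary fixed numbers. In particular, this covers the well-ordering principles of higher order, i.\,e., the statements
\begin{equation}\label{eq:higher}
\forall P\big(\text{``$P$ is an $n$-ptyx''}\to\text{``$\Phi(P)$ is an $m$-ptyx''}\big)
\end{equation}
for computable~$\Phi$. Principles of higher order have been used to characterize $\Pi^1_1$-comprehension~\cite{freund-bh} and to approach $\Pi^1_4$-statements~\cite{freund-pilot}. It follows from our result that weak K\H{o}nig's lemma has no characterization of the form~(\ref{eq:higher}) at any finite type. Another consequence is that $\WKL$ stays $\Pi^1_1$-conservative over $\RCA$ when both theories are extended by axioms ``$D$ is a dilator'' for computable~$D$. Here the uniformity of dilators is essential, as we show in Proposition~\ref{prop:sharp}.

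The proof for~(\ref{eq:fu}) passes to an $\omega$-extension in which no order from the ground model gains a descending sequence. This does not suffice for~(\ref{eq:main}), since a dilator must also preserve the well-orders that are new in the extension. Our strategy is to isolate the features of a model that determine its ptykes. To this end, we represent ptykes by trees (Section~\ref{sect:trees}) and analyse descending sequences in terms of this representation (Section~\ref{sect:desc}). If $\Sigma^0_2$-induction fails, the relevant feature is the initial segment on which it still holds. This is preserved by the usual forcing (Section~\ref{sect:weak}). If $\Sigma^0_2$-induction holds, what matters is the collection of $\Delta^0_2$-sets and the class of $\Delta^0_2$-orders that embed into well-orders (Section~\ref{sect:safe}). We construct a model of $\WKL$ in which both are unchanged (Section~\ref{sect:jump}). It need not extend the given model, and its construction adds descending sequences on purpose.

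Several ingredients adapt known ideas. For dilators, our trees are a variant of Girard's dendroids~\cite{girard-pi2}, and the representation at all types rests on his analysis of comparisons. Section~\ref{sect:weak} uses a local form of a connection between well-ordering principles and $\Sigma^0_2$-induction that is due to Uftring~\cite{uftring}. Our criterion in terms of infinite paths is in the spirit of Freund's study of dilators over $\omega$-models of~$\RCA$~\cite{freund-zoo} (see also~\cite{bcdf} for recent work over this base theory). Descending sequences that follow an approximation are familiar from~\cite{hirst,mm}. Lemmas~\ref{lem:path} and~\ref{lem:invert} refine the low basis theorem~\cite{js} and Friedberg's jump inversion~\cite{friedberg}, which have been used over nonstandard models by P.~H\'ajek~\cite{hajek} and D.~Belanger~\cite{belanger}.

\section{Ptykes as trees}\label{sect:trees}

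In this section, we define ptykes and represent them by trees, working in~$\RCA$ throughout. We begin with the trees, since they provide codes for the finite objects on which the functors of the next type are defined.

\begin{definition}
A \emph{signature} $\T$ is a rooted tree, whose nodes are called \emph{sorts}, together with a set of non-root leaves, called \emph{terminal}, and a partition of the children of each sort into \emph{channels}. A \emph{$\T$-tree} is a rooted tree with
\begin{enumerate}[label=(\roman*)]
\item an assignment of sorts to nodes that preserves the root and parents,
\item a linear order on each class of siblings, where nodes are \emph{siblings} if they have the same parent and their sorts lie in the same channel.
\end{enumerate}
A node is terminal if its sort is. A $\T$-tree is \emph{pruned} if each non-root node has a terminal descendant (possibly itself). Embeddings are injections that preserve the root, parents, sorts and the order of siblings. We write $f\leq g$ if $f(v)\leq g(v)$ holds whenever the embeddings $f$ and $g$ agree on the parent of~$v$.
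\end{definition}

Finite $\T$-trees have no non-trivial automorphisms. We fix a representative of each isomorphism class.

\begin{definition}
A \emph{$\T$-functor} is a functor $F$ from finite pruned $\T$-trees to linear orders (both with embeddings) together with a natural assignment of a pruned subtree $\operatorname{supp}(t)\subseteq A$ to each $t\in F(A)$, such that
\begin{enumerate}[label=(\roman*)]
\item $t$ lies in the range of $F(f)$ whenever the range of $f$ contains $\operatorname{supp}(t)$,
\item $F$ is monotone, i.\,e., $f\leq g$ implies $F(f)\leq F(g)$ pointwise.
\end{enumerate}
Morphisms are natural transformations that preserve supports. They are compared pointwise. The \emph{trace} of $F$ consists of the pairs $(S,\sigma)$ of a representative $S$ and an element $\sigma\in F(S)$ with support~$S$.
\end{definition}

We denote a trace element by $\sigma$ and its support by~$S_\sigma$. Each element of $F(A)$ has a unique expression $\sigma[a]:=F(a)(\sigma)$ with an embedding $a:S_\sigma\to A$. For infinite~$A$, one defines $F(A)$ as the set of these expressions. Two of them are compared within the union of the two ranges.

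Let $\T_0$ consist of a root with a single child, which is terminal. Then $\T_0$-trees are linear orders, and $\T_0$-functors are the coded predilators from~\cite[Definition~2.1]{freund-zoo}. We need the following part of Girard's analysis of predilators. A proof in $\RCA$ is given by Proposition~2.7 and Theorem~2.11 of~\cite{freund-zoo}.

\begin{lemma}\label{lem:girard}
In a predilator, each trace element $\sigma$ with non-empty support has a leading argument $u_\sigma\in S_\sigma$, determined by the order among the elements~$\sigma[a]$, such that the following holds for distinct trace elements $\sigma$ and~$\tau$. Either the truth value of $\sigma[a]<\tau[b]$ is independent of $a$ and~$b$, or both supports are non-empty and it equals the truth value of $a(u_\sigma)<b(u_\tau)$ whenever we have $a(u_\sigma)\neq b(u_\tau)$.
\end{lemma}

A \emph{configuration} of size $|C|=k$ is a finite $\T$-tree $C$ with non-root nodes $0,\ldots,k-1$, in which parents precede their children. We write $C{\restriction}i$ for the subtree that consists of the root and the nodes $0,\ldots,i-1$. A \emph{slot} of $C$ is given by a node~$u$, a channel for the children of~$u$, and a gap in the finite order of the children of $u$ from this channel (including the gaps at both ends). If $C$ is a subtree of~$A$, the nodes of $A\backslash C$ with parent in $C$ are called \emph{boundary nodes}. Each lies in a unique slot.

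\begin{definition}
Apart from the root, the signature $\T^+$ has a sort $(C,s)$ for each configuration $C$ with slot~$s$, and a terminal sort $(C,*)$ for each pruned configuration~$C$. The parent of such a sort is the root if $|C|=0$. For $|C|=k+1$ it is $(C{\restriction}k,s')$, where $s'$ is the slot of the node~$k$. Two sorts lie in the same channel if they have the same first component.
\end{definition}

For a non-root node $q$ of a $\T^+$-tree~$P$, let $C_q$ be the first component of its sort. For $i\leq|C_q|$, let $q_i$ be the ancestor of $q$ with configuration~$C_q{\restriction}i$. Given a $\T$-tree~$A$, we put
\begin{equation*}
P(A)=\{(q,a)\,|\,q\in P\text{ is terminal and }a:C_q\to A\text{ is an embedding}\}.
\end{equation*}
With $k=|C_q|$, we identify $(q,a)$ with the \emph{word}
\begin{equation*}
q_0\ a(0)\ q_1\ a(1)\ \ldots\ a(k-1)\ q_k.
\end{equation*}
No word is a proper initial segment of another. The first difference between two words is always a pair of siblings. Indeed, the letters before $q_i$ determine its parent and its configuration, while the letters before $a(i)$ determine its slot. So $P(A)$ is linearly ordered by the lexicographic comparison. If we let embeddings act by composition and take the range of $a$ as the support of~$(q,a)$, we obtain a $\T$-functor $P(\cdot)$. Its trace corresponds to the terminal nodes of~$P$.

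We want to show that all $\T$-functors arise in this way. Fix a $\T$-functor $F$ and a configuration~$C$. A \emph{marked} trace element $\sigma$ comes with an embedding of $C$ into~$S_\sigma$, which we treat as an inclusion. For marked $\sigma$ and~$\tau$, we consider only those pairs of embeddings $a:S_\sigma\to A$ and $b:S_\tau\to A$ that agree on~$C$. Write $\sigma\ll\tau$ if all such pairs satisfy $\sigma[a]<\tau[b]$. Write $\sigma\sim\tau$ if neither $\sigma\ll\tau$ nor $\tau\ll\sigma$ holds. These relations are decidable, as the union of the two ranges has only finitely many possible shapes.

\begin{lemma}\label{lem:step}
Each marked $\sigma$ with $S_\sigma\neq C$ has a unique boundary node $v_\sigma$ such that $a(v_\sigma)<b(v_\sigma)$ implies $\sigma[a]<\sigma[b]$. If we have $\sigma\sim\tau$, then either $\sigma=\tau$ and $S_\sigma=C$, or the nodes $v_\sigma$ and $v_\tau$ exist, lie in the same slot and satisfy
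\begin{equation*}
a(v_\sigma)<b(v_\tau)\quad\Rightarrow\quad\sigma[a]<\tau[b].
\end{equation*}
Moreover, $\sim$ is an equivalence relation and $\ll$ induces a linear order on its classes.
\end{lemma}
\begin{proof}
Consider marked $\sigma$ and~$\tau$, excluding the case where $\sigma=\tau$ and $S_\sigma=C$. We regard their boundary nodes as disjoint, even for $\sigma=\tau$. Fix an order of the slots of~$C$, and list the boundary nodes of $\sigma$ slot by slot, in increasing order within each slot. Do the same for~$\tau$.

Given a finite linear order~$X$, form $A_X$ by attaching to~$C$, for each $x\in X$ and each boundary node $v$ of $\sigma$ or~$\tau$, a new copy of $v$ and its descendants. The copy is placed in the slot of~$v$. Within a slot, copies are ordered according to~$x$, with a fixed rule for ties. If $\sigma$ has $m$ boundary nodes, any $x_0<\ldots<x_{m-1}$ in $X$ determine an embedding $a:S_\sigma\to A_X$, which sends the $i$-th boundary node to its copy for~$x_i$. Let $E(X)$ be the suborder of $F(A_X)$ that consists of the resulting elements $\sigma[a]$ and the analogous elements~$\tau[b]$ (it is empty if $A_X$ is not pruned). This defines a predilator $E$ with two trace elements. Let $v_\sigma$ and $v_\tau$ be the boundary nodes that correspond to the leading arguments, if there are any. By Lemma~\ref{lem:girard}, the node $v_\sigma$ does not depend on~$\tau$.

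Call a pair $a,b$ of embeddings into some $A$ \emph{separated} if no boundary node of $\sigma$ has the same image as one of~$\tau$. The ranges then meet in the image of $C$ only. Listing the images of all boundary nodes slot by slot, we get an order $X$ such that the given pair is isomorphic to one of the above pairs into~$A_X$. So Lemma~\ref{lem:girard} shows that the truth value of $\sigma[a]<\tau[b]$ for separated pairs is either constant or determined by the relative position of $a(v_\sigma)$ and $b(v_\tau)$ in the list. If $v_\sigma$ and $v_\tau$ lie in different slots, it is constant in both cases.

Given an arbitrary pair, enlarge $A$ and define $a'\geq a$ by moving the image of each boundary node to a new sibling immediately above it, with new descendants. Then $a',b$ is separated and monotonicity yields $\sigma[a]\leq\sigma[a']$. Also, $a(v_\sigma)<b(v_\tau)$ implies $a'(v_\sigma)<b(v_\tau)$. Together with the symmetric observation, this extends the conclusions about separated pairs to the ones that are claimed for $\sigma\sim\tau$.

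Since $\sigma\sim\sigma$ always holds, we obtain the first claim, except for uniqueness. The latter holds because any two boundary nodes $v\neq v'$ admit embeddings with $a(v)<b(v)$ and $a(v')>b(v')$.

Finally, any tree that contains $C$ can be enlarged by a copy of $S_\tau$ over~$C$, with $v_\tau$ at a prescribed position in its slot. By inserting such a copy between given embeddings of $S_\sigma$ and~$S_\rho$, we see that $\sigma\ll\rho$ follows from each of $\sigma\ll\tau\ll\rho$ and $\sigma\ll\tau\sim\rho$ and $\sigma\sim\tau\ll\rho$. This yields the last claim.
\end{proof}

\begin{theorem}\label{thm:trees}
The map $P\mapsto P(\cdot)$ is an equivalence between pruned $\T^+$-trees and $\T$-functors, which preserves and reflects the order between morphisms.
\end{theorem}
\begin{proof}
Given a $\T$-functor~$F$, we enumerate the non-root nodes of each $S_\sigma$ as follows. The first $i$ nodes form a configuration $C^\sigma_i$ that marks~$\sigma$. If it does not exhaust~$S_\sigma$, the next node is the one that Lemma~\ref{lem:step} provides for this marking. For trace elements with at least $i$ non-root nodes, write $\sigma\equiv_i\tau$ if we have $C^\sigma_i=C^\tau_i$ and $\sigma\sim\tau$ holds over $C^\sigma_j$ for all $j\leq i$.

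Let $P_F$ consist of a root and, at height~$i+1$, the classes of $\equiv_i$ (coded by their least members). The parent of a class is the class of $\equiv_{i-1}$ that contains it, or the root for $i=0$. The class of $\sigma$ has sort $(C^\sigma_i,*)$ if $C^\sigma_i$ exhausts~$S_\sigma$. Otherwise it has sort $(C^\sigma_i,s)$, where $s$ is the slot of the next node. Siblings are ordered by~$\ll$. By Lemma~\ref{lem:step}, this is a pruned $\T^+$-tree whose terminal nodes are the singletons of the trace elements. The same lemma shows that $\sigma[a]$ and $\tau[b]$ are compared according to the first difference between the corresponding words. Thus we have $F\cong P_F(\cdot)$.

The construction refers only to supports and to comparisons between pairs of elements. So any morphism $F\to F'$ is induced by an embedding $P_F\to P_{F'}$, which is unique since $P_F$ is pruned. For $F=P(\cdot)$, an induction on $i$ shows that the construction reproduces the given enumeration of each~$C_q$, that $q\equiv_i q'$ is equivalent to $q_i=q'_i$, and that $\ll$ reproduces the order of siblings. Hence $P_F\cong P$, and we have an equivalence.

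Given $f\leq g$ for embeddings $f,g:P\to P'$, the lexicographic comparison yields $(f(q),a)\leq(g(q),a)$. Conversely, assume that $f$ and $g$ agree on the parent of $v$ and that we have $f(v)>g(v)$. For a terminal descendant $q$ of $v$, we then get $(f(q),\operatorname{id})>(g(q),\operatorname{id})$.
\end{proof}

\begin{definition}\label{def:ptyx}
Put $\T_{n+1}=\T_n^+$. A \emph{$0$-preptyx} is a linear order, and an \emph{$(n+1)$-preptyx} is a $\T_n$-functor. By Theorem~\ref{thm:trees}, we may identify the $n$-preptykes with the pruned $\T_n$-trees. A \emph{$0$-ptyx} is a well-order. An \emph{$(n+1)$-ptyx} is an $(n+1)$-preptyx $P$ such that $P(A)$ is a well-order for every $n$-ptyx~$A$.
\end{definition}

Here $n$ is always a standard number. By the theorem, the definition says that an $(n+1)$-preptyx is a monotone functor with supports on the $n$-preptykes with finite trace. Supports are the usual way to express preservation of direct limits and pullbacks (cf.~\cite{freund-pilot}). The $1$-ptykes are exactly the dilators of~\cite{freund-zoo}.

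\begin{remark}
As in~\cite{freund-zoo}, we have built monotonicity into the definition. This is no restriction for genuine ptykes. Indeed, any inequality $f\leq g$ decomposes into steps that move a single node, with its descendants, to a higher sibling. If such a step decreased a value of~$F$, we could repeat it $\omega$ times to get a descending sequence in~$F(A)$. Here $A$ has finite height and well-ordered classes of siblings, so that it is a ptyx (see Proposition~\ref{prop:safe}).
\end{remark}

\section{Descending sequences}\label{sect:desc}

In this section, we prove one lemma that analyses descending sequences in $P(A)$ and two that construct them. We continue to work in $\RCA$ and fix a $\T^+$-tree~$P$. Recall that $\RCA$ proves that sums and lexicographic products of two well-orders are well-orders, and that each non-empty $\Sigma^0_1$-subset of a well-order has a minimum. A tree is \emph{locally well-ordered} if each class of siblings is a well-order.

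A descending sequence in $P(A)$ is \emph{$j$-stable} if almost all of its words begin with the same $j$ letters. This is a $\Sigma^0_2$-property of~$j$, which holds for $j=0$.

\begin{lemma}\label{lem:stable}
Assume that a descending sequence in $P(A)$ is $j$-stable but not $(j+1)$-stable. Then a subsequence of the letters that follow the common initial segment is a descending sequence of siblings in $P$ or in~$A$.
\end{lemma}
\begin{proof}
The common initial segment is not itself a word, since it begins infinitely many words. The letters that follow it are siblings. They form a weakly descending sequence that is not eventually constant.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $v_0>v_1>\ldots$ be siblings in $P$ with terminal descendants $q^0,q^1,\ldots$. Then $P(A)$ is ill-founded for some pruned and locally well-ordered tree $A$ that is a union of copies of the~$C_{q^s}$. Only finitely many nodes of $A$ have infinitely many descendants.
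\end{lemma}
\begin{proof}
The $v_s$ have a common configuration~$C$. Let $A$ be the union of $C$ with disjoint copies of the parts $C_{q^s}\backslash C$. Within each slot of~$C$, put the nodes from $C_{q^s}$ below those from~$C_{q^{s+1}}$. Each class of siblings embeds into~$\omega^2$. If $a^s:C_{q^s}\to A$ is the inclusion, the words $(q^s,a^s)$ agree until they reach~$v_s$. So they descend.
\end{proof}

The second construction allows us to change the end of a word at will, provided that we decrease an earlier letter.

\begin{lemma}\label{lem:renew}
Let $W$ be a well-order. Consider a sequence of terminal nodes $q^s\in P$ with configurations~$C^s$, maps $w^s:\{0,\ldots,|C^s|-1\}\to W$ that are strictly increasing on siblings, and numbers $j_s$ with $j_0=0$. Assume the following:
\begin{enumerate}[label=(\roman*)]
\item For $s>0$ and $j=j_s$, we have $j<|C^{s-1}|$ and $j<|C^s|$ as well as $q^{s-1}_j=q^s_j$. Also, $w^{s-1}(i)=w^s(i)$ holds for all $i\leq j$.
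\item For each~$i$, if $j_s\geq i$ holds for almost all~$s$, then so does $j_s>i$.
\end{enumerate}
Then there is a pruned and locally well-ordered tree~$A$, whose non-root nodes are the pairs $(s,i)$ with $j_s\leq i<|C^s|$, such that
\begin{equation*}
a^s(i)=\begin{cases}a^{s-1}(i)&\text{for }i<j_s,\\ (s,i)&\text{otherwise}\end{cases}
\end{equation*}
defines embeddings $a^s:C^s\to A$ and the sequence of the $(q^s,a^s)$ descends in~$P(A)$.
\end{lemma}
\begin{proof}
By~(i) we have $C^{s-1}{\restriction}j_s=C^s{\restriction}j_s$. So we can define the sort and parent of $(s,i)$ by the demand that $a^s$ preserves sorts and parents. Let the \emph{key} of $(s,i)$ be the triple $(w^s(i),p,s)$, where $p$ is the code of $a^s(i-1)$, or of the root if $i=0$. Distinct nodes have distinct keys. We order siblings lexicographically by their keys, with the reverse order in the third component.

By induction on~$s$, the key of $a^s(i)$ begins with $w^s(i)$ and the code of $a^s(i-1)$. Hence each $a^s$ is an embedding, and $A$ is pruned. For $j=j_s$, the words $(q^{s-1},a^{s-1})$ and $(q^s,a^s)$ agree up to the letter~$q^s_j$. The keys of the next letters differ only in the third component, which is larger for~$a^s(j)$. So the words descend.

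As $W\times\omega$ is a well-order, it remains to show that each $p$ occurs in finitely many keys only. Otherwise there is an $i$ such that $p$ occurs in the key of $(s,i)$ for infinitely many~$s$. Then $j_s\geq i$ holds for almost all~$s$, because a value $a^s(i-1)$ never returns once it has been replaced. By~(ii), only finitely many pairs $(s,i)$ are nodes, which is a contradiction.
\end{proof}

\section{Models without $\Sigma^0_2$-induction}\label{sect:weak}

In this section, we show that the $\omega$-extensions from~\cite{fu} preserve all ptykes when $\Sigma^0_2$-induction fails. For $\M\vDash\RCA$, let $I(\M)$ consist of the numbers $k$ such that $\M$ satisfies
\begin{equation*}
\varphi(0)\land\forall i<k\big(\varphi(i)\to\varphi(i+1)\big)\to\varphi(k)
\end{equation*}
for all $\Sigma^0_2$-formulas $\varphi$ with parameters. This is an initial segment that contains $0$ and is closed under successor and addition. We assume that $I=I(\M)$ is proper. The following notions are defined outside of the model and depend on $I$ only.

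\begin{definition}
The terminal sort of $\T_0$ is \emph{active} and \emph{tame}. A terminal sort $(C,*)$ of $\T_{n+1}$ is active if all terminal nodes of $C$ are tame. It is tame if it is not active, or if we have $|C|\in I$ and all terminal nodes of $C$ are active. A terminal node is active or tame if its sort is.
\end{definition}

\begin{proposition}\label{prop:tame}
A pruned $\T_n$-tree $P\in\M$ is an $n$-ptyx in $\M$ precisely if
\begin{enumerate}[label=(\alph*)]
\item all terminal nodes of $P$ are tame, and
\item $\M$ contains no sequence of pairs $(v_s,q^s)$ such that $v_0>v_1>\ldots$ are siblings in $P$ and each $q^s$ is an active terminal descendant of~$v_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on~$n$, where the case $n=0$ is immediate. Let $P$ be a pruned $\T_{n+1}$-tree.

Assume (a) and~(b). Towards a contradiction, consider an $n$-ptyx $A$ and a descending sequence in~$P(A)$. The terminal nodes of $A$ are tame by induction hypothesis. So if $(q,a)$ occurs in the sequence, $q$ is active. As $q$ is tame, we have $|C_q|\in I$ and all terminal nodes of $C_q$ are active. The sizes $|C_q|$ that occur form a bounded $\Sigma^0_1$-set, which has a maximum $k\in I$. The sequence is not $(2k+2)$-stable. By $\Sigma^0_2$-induction up to $2k+2\in I$, Lemma~\ref{lem:stable} applies for some~$j$. Each letter of the resulting sequence has an active terminal descendant that occurs in the same word. This contradicts~(b) for $P$ or for~$A$.

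Conversely, assume that $P$ is an $(n+1)$-ptyx. If (b) fails, Lemma~\ref{lem:amalgam} provides a locally well-ordered tree $A$ with tame terminal nodes such that $P(A)$ is ill-founded. This is impossible, since $A$ is an $n$-ptyx by induction hypothesis.

To prove~(a), let $q$ be an active terminal node, and put $C=C_q$ and $k=|C|$. Suppose that some terminal node $v\in C$ is not active. Form $A$ by replacing $v$ with a descending sequence of copies. Then $A$ satisfies (a) and~(b), so that it is an $n$-ptyx. But sending $v$ to the successive copies yields a descending sequence in~$P(A)$.

Now suppose $k\notin I$, as witnessed by $\varphi(i)\equiv\exists x\forall y\,\theta(i,x,y)$ with bounded~$\theta$. For $1\leq i\leq k$, let $c_i(t)$ be the least $x\leq t$ with $\forall y\leq t\,\theta(i,x,y)$, or $t+1$ if there is none. This is non-decreasing in~$t$, and it is eventually constant precisely if $\varphi(i)$ holds. In particular, $c_k$ changes infinitely often. For $s>0$, consider the $s$-th stage at which some $c_i$ changes, and let $j_s<k$ be least such that $c_{j_s+1}$ changes there. Assume that $j_s\geq i$ holds for almost all~$s$. Then we have $i<k$, and either $i=0$ or $c_i$ is eventually constant. We get $\varphi(i)$ and thus $\varphi(i+1)$, so that $j_s>i$ holds for almost all~$s$. Hence Lemma~\ref{lem:renew} applies with $q^s=q$ and a fixed map into $W=\omega$. The resulting tree $A$ is locally well-ordered and has tame terminal nodes. So it is an $n$-ptyx for which $P(A)$ is ill-founded, which is again a contradiction.
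\end{proof}

We use the following facts about Jockusch--Soare forcing from~\cite[Section~2]{fu}. Let $T$ be an infinite binary tree in a countable model $\M\vDash\RCA$. A condition is a pair $(l,U)$, where $U\in\M$ is an infinite subtree of $T$ with exactly one sequence of length~$l$. Each condition lies in a generic filter~$G$. The latter determines a set~$\bar G$, which is a path through $U$ for every $(l,U)\in G$. An arithmetical statement about $\bar G$ with parameters from $\M$ holds precisely if it is forced by a condition in~$G$. The sets that are $\Delta^0_1$ in $\bar G$ and parameters from $\M$ form a model $\M[G]\vDash\RCA$. Iterating along a chain of length~$\omega$, one obtains an $\omega$-extension $\N\vDash\WKL$ in which every function is dominated by one from~$\M$. The proof of~\cite[Theorem~3.1]{fu} shows that all well-orders of $\M$ remain well-orders in~$\N$.

\begin{lemma}\label{lem:cut}
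This extension satisfies $I(\N)=I(\M)$.
\end{lemma}
\begin{proof}
It suffices to show $I(\M)\subseteq I(\M[G])$. Suppose that $\varphi$ witnesses $k\notin I(\M[G])$. We may assume that $\varphi(i)$ has the normal form $\exists x\forall m\,\theta(i,x,\bar G[m])$, where $\theta$ is bounded with parameters from~$\M$ and $\bar G[m]$ is the initial segment of length~$m$. Choose a condition $(l,U)\in G$ that forces this failure of induction, and put
\begin{equation*}
U_{i,x}=\{\rho\in U\,|\,\forall m\leq|\rho|\,\theta(i,x,\rho[m])\}.
\end{equation*}
Let $\varphi'(i)$ be the $\Sigma^0_2$-statement that some $U_{i,x}$ is infinite. It holds in $\M$ precisely if $\varphi(i)$ holds for some generic filter that contains~$(l,U)$. Indeed, we can choose a filter that contains $(l,U_{i,x})$ for one direction, while the generic path shows that $U_{i,x}$ is infinite for the other. It follows that $\varphi'$ witnesses $k\notin I(\M)$.
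\end{proof}

\begin{theorem}\label{thm:weak}
Any countable model $\M\vDash\RCA+\neg\IS$ has an $\omega$-extension $\N\vDash\WKL$ in which all $n$-ptykes of $\M$ remain $n$-ptykes, for every~$n$.
\end{theorem}
\begin{proof}
Take $\N$ as above, and let $P$ be an $n$-ptyx of~$\M$. By Lemma~\ref{lem:cut}, the same sorts are active and tame for both models. So we only need to verify condition~(b) of Proposition~\ref{prop:tame} in~$\N$. The difficulty is that the active nodes need not form a set.

Fix $b\notin I$. Let the \emph{profile} of the terminal sort of $\T_0$ be~$0$. The profile of $(C,*)$ consists of $\min(|C|,b)$ and the set of profiles of the terminal nodes of~$C$. By induction on~$n$, the codes of the profiles for $\T_n$ are bounded in~$\M$, and the profile of a sort determines whether it is active and whether it is tame.

Suppose that $\N$ contains pairs $(v_s,q^s)$ as in~(b). By bounded $\Sigma^0_1$-comprehension in~$\N$, the set $R$ of profiles of the $q^s$ is coded by a number. So it lies in~$\M$. Consider the pairs $(v,q)$ in which $v$ is a sibling of $v_0$ and $q$ is its terminal descendant with least code among those with profile in~$R$. Comparing first components, we get a linear order in~$\M$. It is ill-founded in $\N$ and hence in~$\M$. As all nodes with profile in $R$ are active, (b) fails in~$\M$, against Proposition~\ref{prop:tame}.
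\end{proof}

\section{Ptykes and $\Delta^0_2$-sets}\label{sect:safe}

In this section, we characterize the ptykes of a model $\M\vDash\RCA+\IS$. Let $\M'$ be the structure with the same first-order part whose sets are $\Delta^0_2$-definable in~$\M$ (with parameters). It satisfies $\RCA$ and contains all $\Sigma^0_1$-sets of~$\M$. By the limit lemma, its functions are the pointwise limits of sequences of functions in~$\M$, and convergence is uniform on bounded sets (see~\cite{hp}). Notions such as finiteness and computability are understood in the sense of these models.

We use the limit lemma in the following form. Let $g\in\M'$ be a function. Suppose that $\M$ contains a set of \emph{consistent} finite sequences, which includes all initial segments of~$g$. Then $\M$ contains a sequence of \emph{guesses} $\nu_s$ such that each $\nu_s$ is consistent and begins with~$g(0)$, and each initial segment of $g$ is extended by almost all~$\nu_s$. Indeed, let $\nu_s$ be the longest consistent initial segment of length at most $s$ of the $s$-th approximation to~$g$, or $\langle g(0)\rangle$ if this does not begin with~$g(0)$.

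An infinite path $q=(q_0,q_1,\ldots)$ through a $\T_{n+1}$-tree, which starts at a child of the root, determines a $\T_n$-tree $C_q=\bigcup_iC_{q_i}$. It depends only on the sorts along~$q$.

\begin{definition}
A $\T_n$-tree $A\in\M'$ is \emph{bounded} if $\M'$ contains a map from its non-root nodes into a well-order of $\M$ that is strictly increasing on siblings. All $\T_0$-trees are \emph{safe}. A $\T_{n+1}$-tree in $\M'$ is safe if it has no infinite path $q\in\M'$ such that $C_q$ is bounded and safe.
\end{definition}

In particular, a linear order is bounded if it has an embedding in $\M'$ into a well-order of~$\M$. Both properties are inherited along embeddings in~$\M'$. Let $\Lambda(A)$ be the sum of the classes of siblings of~$A$, arranged by the codes of their parents and channels. Then $A$ is bounded precisely if the linear order $\Lambda(A)$ is. Also, $A\in\M$ is locally well-ordered precisely if $\Lambda(A)$ is a well-order. So safety depends only on $\M'$ and the class of bounded linear orders.

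\begin{proposition}\label{prop:safe}
A pruned $\T_n$-tree $P\in\M$ is an $n$-ptyx in $\M$ precisely if it is safe and locally well-ordered in~$\M$.
\end{proposition}
\begin{proof}
We use induction on~$n$, where the case $n=0$ is again immediate. Let $P$ be a pruned $\T_{n+1}$-tree.

Assume that $P$ is safe and locally well-ordered. Suppose that there is a descending sequence in $P(A)$ for some $n$-ptyx~$A$. By induction hypothesis, $A$ is safe and locally well-ordered, and hence bounded. Lemma~\ref{lem:stable} and $\Sigma^0_2$-induction show that the sequence is $j$-stable for all~$j$. The limits of its letters form a path $q$ through $P$ and an embedding $C_q\to A$, both in~$\M'$. So $C_q$ is bounded and safe, against the assumption.

Conversely, assume that $P$ is an $(n+1)$-ptyx. It is locally well-ordered, since the tree $A$ from Lemma~\ref{lem:amalgam} has no infinite path and would thus be an $n$-ptyx. Towards a contradiction, consider a path $q\in\M'$ through $P$ such that $C_q$ is safe and bounded, say by a map $w$ into a well-order~$W_0$ of~$\M$.

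We take guesses $\nu_s$ for $g(i)=(q_i,w(i))$. Here a sequence of length $m$ is consistent if its first components form a path of non-terminal nodes, starting at a child of the root, and its second components lie in $W_0$ and strictly increase on siblings among $0,\ldots,m-1$. Note that the sort of the last node on the path determines which of $0,\ldots,m-1$ are siblings and how they are ordered.

Let $q^s$ be the first terminal descendant of the last node in~$\nu_s$. Its configuration $C^s$ has size at least~$|\nu_s|$. Define $w^s$ with values in the lexicographic product $W=(1+W_0)\times\omega$ as follows. A node $i<|\nu_s|$ with guessed value $x$ receives~$(x,0)$. Any other node receives $(x,r)$, where $x$ is the guessed value of the nearest sibling $i<|\nu_s|$ below it and $r$ is the distance from that sibling. If there is no such sibling, $x$ is the new minimum and $r$ is the position in the class. For $s>0$, let $j_s+1$ be the length of the longest common initial segment of $\nu_{s-1}$ and~$\nu_s$. Then $j_s$ tends to infinity, and Lemma~\ref{lem:renew} applies. It yields a pruned and locally well-ordered tree $A\in\M$ such that $P(A)$ is ill-founded.

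It remains to see that $A$ is safe, as it is then an $n$-ptyx. The limit $a(i)=\lim_sa^s(i)$ is an embedding $C_q\to A$ in~$\M'$. A node outside of its range lies in the range of only finitely many~$a^s$, so that it has finitely many descendants. Thus any infinite path through $A$ in $\M'$ comes from a path through $C_q$ with the same sorts. Since $C_q$ is safe, so is~$A$.
\end{proof}

\section{Models with the same $\Delta^0_2$-sets}\label{sect:jump}

In this section, we fix a countable model $\M\vDash\RCA+\IS$ that does not satisfy~$\ACA$. We construct a model of $\WKL$ with the same $\Delta^0_2$-sets and the same bounded orders. Until the last proof of the section, boundedness refers to~$\M$.

Orders that are not bounded must be ill-founded in the new model. The following lemma tells us where we can add a descending sequence without harm.

\begin{lemma}\label{lem:segment}
Let $Y\in\M'$ be a linear order that is not bounded. Let $(m_e)\in\M'$ be a sequence of weakly increasing maps from $Y$ into a well-order $W$ of~$\M$. Then $Y$ has a non-empty final segment $U\in\M'$ without a least element such that each $m_e$ attains a minimum on~$U$.
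\end{lemma}
\begin{proof}
The order $Y$ is infinite, so it has an injective enumeration $y_0,y_1,\ldots$ in~$\M'$. Let $g(i)$ code the order among $y_0,\ldots,y_i$ and the values $m_e(y_{i'})$ for $e,i'\leq i$. A sequence is consistent if each entry describes a finite linear order with weakly increasing maps into~$W$, in this format, and extends the previous entries. Take guesses $\nu_s$ for~$g$. Put $j_0=0$, and let $j_s$ be the length of the longest common initial segment of $\nu_{s-1}$ and~$\nu_s$.

We build a linear order $Y^*\in\M$ in stages. After stage~$s$, it contains a \emph{current copy} of $y_i$ for each $i<|\nu_s|$, and these copies are ordered as $\nu_s$ predicts. Stage $s$ begins by discarding the current copies with index $i\geq j_s$. They remain in $Y^*$ but never become current again. For $j_s\leq i<|\nu_s|$ in turn, we then insert a new copy of $y_i$ as high as possible. This means that it is placed immediately below the least current copy that is predicted to lie above it, or on top if there is none.

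Each $y_i$ has a final copy, with which we identify it. This is an embedding $Y\to Y^*$ in~$\M'$. As $Y$ is not bounded, $\M$ contains a descending sequence $h$ in~$Y^*$. Put
\begin{equation*}
U^*=\{z\in Y^*\,|\,h(n)<z\text{ for some }n\}\quad\text{and}\quad U=U^*\cap Y.
\end{equation*}
The first set is $\Sigma^0_1$ in~$\M$, so both lie in~$\M'$.

\begin{claim}
If $z\in U^*$ is created at stage~$s$, there is a $y\in U$ with $y\leq z$ whose final copy is current after stage~$s$.
\end{claim}

For final $z$ we take $y=z$. Otherwise, let $j$ be the least index whose copy after stage $s$ is not final. This copy is discarded at a stage $t>s$ with $j_t=j$. At that moment, the only current copies are $y_0,\ldots,y_{j-1}$. Let $J$ consist of the elements $z'\leq z$ of $Y^*$ that lie above all $y_i<z$ with $i<j$. The interval $J$ contains no current copy at the indicated moment. New elements are only inserted on top or immediately below a current copy. So by induction, $J$ never receives another element, and it is finite. Hence $h$ passes below some $y_i<z$ with $i<j$, which proves the claim.

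Applying the claim to the values of~$h$, we see that $U$ is non-empty and has no least element. Now fix~$e$, and choose a stage $s_e$ by which $y_0,\ldots,y_e$ have their final copies. If $z$ is a copy of $y_i$ that is created at a stage $s>s_e$, let $m^*(z)$ be the value that $\nu_s$ predicts for~$m_e(y_i)$. Note that $\nu_s$ predicts $m_e(y)$ correctly for each $y$ whose final copy is current after stage~$s$. Thus we have $m^*(z)=m_e(z)$ for final~$z$. By consistency and the claim, we also have $m^*(z)\geq m_e(y)$ for some $y\in U$, whenever $z\in U^*$.

The values $m^*(z)$ for $z\in U^*$ created after stage $s_e$ form a non-empty $\Sigma^0_1$-subset of $W$ in~$\M$. Let $\mu$ be its minimum. We have seen that $m_e(y)\leq\mu$ holds for some $y\in U$. On the other hand, any $y'\in U$ lies above a $y''\in U$ that is created after stage~$s_e$, because $U$ has no least element. This yields $m_e(y')\geq m_e(y'')\geq\mu$.
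\end{proof}

The new model will be approximated by pairs of the following kind. All recursions in the next three proofs take place in $\M'\vDash\RCA$.

\begin{definition}
A pair $(Z,W)$ is \emph{good} if $Z$ and its jump $Z'$ lie in~$\M'$, and $W$ is a non-empty, bounded and $Z$-computable linear order in which every non-empty $Z$-c.e.\ subset has a minimum.
\end{definition}

Given a good pair, add a new maximum $\infty$ to~$W$. The minimum of a $Z$-c.e.\ subset of $W\cup\{\infty\}$ that contains $\infty$ can be computed from~$Z'$, uniformly in an index. Let $V_e^G$ consist of $\infty$ and the $e$-th subset of $W$ that is c.e.\ in $Z\oplus G$. For a finite part $\rho$ of~$G$, let $V_e^\rho\ni\infty$ be the finite part that is enumerated within $|\rho|$ steps, using only the information in $Z$ and~$\rho$. Any $\Sigma^0_1$-statement about $Z\oplus G$ is uniformly equivalent to one of the form $V_e^G\neq\{\infty\}$. For $G\in\M'$, we can conclude:
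\begin{equation}\label{eq:good}
\text{If $e\mapsto\min V_e^G$ is a total function of $\M'$, then $(Z\oplus G,W)$ is good.}
\end{equation}

\begin{lemma}\label{lem:path}
If $(Z,W)$ is good, any infinite $Z$-computable binary tree $T$ has a path $G$ such that $(Z\oplus G,W)$ is good.
\end{lemma}
\begin{proof}
Put $T_0=T$. Given~$T_e$, consider the elements $v$ such that, on some level of~$T_e$, all $\rho$ satisfy $\min V_e^\rho\leq v$. They form a $Z$-c.e.\ set that contains~$\infty$. Let $v_e$ be its minimum, and put
\begin{equation*}
T_{e+1}=\{\rho\in T_e\,|\,\min V_e^\rho\geq v_e\}.
\end{equation*}
If $T_e$ is infinite, then so is~$T_{e+1}$. Otherwise, the values $\min V_e^\rho$ on some level of $T_e$ would all lie below~$v_e$, and the largest of them would contradict the choice of~$v_e$.

So each $T_e$ is infinite, and all sufficiently long $\rho\in T_{e+1}$ satisfy $\min V_e^\rho=v_e$. Given~$n$, we can compute an $e$ such that $V_e^\rho\neq\{\infty\}$ is equivalent to $\rho(n)=1$ for long~$\rho$. Then $v_e$ determines a bit $G(n)$ that is shared by all long sequences in~$T_{e+1}$. This defines a path $G\in\M'$ through all trees~$T_e$. We get $\min V_e^G=v_e$, so that (\ref{eq:good}) applies.
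\end{proof}

\begin{lemma}\label{lem:descend}
If $(Z,W)$ is good and the $Z$-computable linear order $Y$ is not bounded, then $Y$ has a descending sequence $G$ such that $(Z\oplus G,W)$ is good.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:segment} to two families of maps. For a finite descending sequence $\tau$ in $Y$ and an index~$e$, let $m_{\tau,e}(y)$ be the minimum of
\begin{equation*}
\{\infty\}\cup\bigcup\{V_e^\rho\,|\,\rho\sqsupseteq\tau\text{ is descending and all its entries are}\geq_Yy\}.
\end{equation*}
These maps are weakly increasing and uniformly computable from~$Z'$.

For the second family, we use that $\ACA$ fails. By a theorem of Girard~\cite{girard-I} and J.~Hirst~\cite{hirst}, there is a well-order $H$ of $\M$ such that the lexicographic order on the finite decreasing sequences in $H$ is ill-founded in~$\M$. As in Lemma~\ref{lem:stable}, it follows by $\Sigma^0_2$-induction that every entry stabilizes along a descending sequence in the lexicographic order. The limit is a descending sequence $\eta\in\M'$ in~$H$. Let $L_d$ be the downward closure of the $d$-th $Z$-c.e.\ subset of~$Y$. Define $n_d:Y\to1+H$ by sending $L_d$ to the new minimum and $y\notin L_d$ to~$\eta(k)$, where $k$ is the numerically least element of $Y\backslash L_d$ with $k\leq_Yy$. Then $n_d$ is weakly increasing. If $Y\backslash L_d$ has no least element, $n_d$ attains no minimum on this set.

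Since $W$ is bounded, both families can be regarded as maps into a single well-order of~$\M$. Let $U$ be given by Lemma~\ref{lem:segment}. Due to the second family, $Y\backslash U$ differs from all sets~$L_d$. Hence every $Z$-c.e.\ subset of $Y\backslash U$ has a strict upper bound in $Y\backslash U$.

Now let $\tau$ be a finite descending sequence in~$U$, and let $e$ be an index. We claim that there are a descending sequence $\rho\sqsupset\tau$ in~$U$, an element $v\in V_e^\rho$ and an $l\in Y\backslash U$ such that
\begin{equation}\label{eq:promise}
\min V_e^{\rho'}\geq v\quad\text{for all descending $\rho'\sqsupseteq\tau$ with last entry}\geq_Yl.
\end{equation}
Let $v$ be the minimum of $m_{\tau,e}$ on~$U$. It lies in $V_e^\rho$ for some descending $\rho\sqsupseteq\tau$ in~$U$. We can make the extension proper, since $U$ has no least element. The last entries of the descending sequences $\rho'\sqsupseteq\tau$ with $\min V_e^{\rho'}<v$ form a $Z$-c.e.\ set, which is disjoint from $U$ by the choice of~$v$. Any strict upper bound $l\notin U$ satisfies~(\ref{eq:promise}).

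The required properties of $\rho,v,l$ are decidable in $U\oplus Z'$, so that we can search for them. Starting with a one-element sequence in $U$ and treating $e=0,1,\ldots$ in turn, we obtain an infinite descending sequence $G\in\M'$ in~$U$. By~(\ref{eq:promise}), the element $v$ found at step $e$ is the minimum of~$V_e^G$. So (\ref{eq:good}) applies.
\end{proof}

The last step ensures that we lose neither $\Delta^0_2$-sets nor bounded orders.

\begin{lemma}\label{lem:invert}
Let $(Z,W)$ be good, let $L$ be a well-order of~$\M$, and let $B\in\M'$. Then there is a linear order $K$ such that $(Z\oplus K,W+K)$ is good, $\M'$ contains an embedding of $L$ into~$K$, and $B$ is computable from $Z'\oplus K$.
\end{lemma}
\begin{proof}
Replacing $L$ by $L+\omega$, we may assume that it has an injective enumeration $l_0,l_1,\ldots$. A \emph{condition} is a linear order $\kappa$ on a finite initial segment of $\mathbb N$ with a set $R\subseteq\kappa$ of \emph{locked} elements. An extension of $\kappa$ to a longer initial segment is \emph{admissible} if each element of $\kappa\backslash R$ keeps its immediate predecessor, or stays least if it has none. The locked elements divide any extension into $|R|+1$ \emph{blocks}, each of which begins with a locked element, except for the lowest. Let $D_e^K$ be the $e$-th subset of $K$ that is c.e.\ in $Z\oplus K$, with finite approximations~$D_e^\kappa$.

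We start with the empty condition. Before step~$e$, the locked elements $x_0,\ldots,x_{e-1}$ are ordered like $l_0,\ldots,l_{e-1}$. Step $e$ makes four successive admissible extensions.
\begin{enumerate}
\item Let $v_e$ be the minimum of the union of the sets $V_e^\kappa$ over all admissible extensions~$\kappa$. Pass to the first such $\kappa$ with $v_e\in V_e^\kappa$.
\item Find the lowest block that meets $D_e^\kappa$ for some admissible extension~$\kappa$, and pass to the first such~$\kappa$. If there is none, do nothing.
\item Insert the next number $x_e$ at the top of the block that corresponds to the position of~$l_e$, and lock it.
\item Insert the next number on top of the whole order if $e\in B$, and immediately below $x_e$ otherwise.
\end{enumerate}
The first two extensions are computable from $Z'$ and the current condition. So the union $K$ lies in~$\M'$, and $l_e\mapsto x_e$ is an embedding. The other two extensions can be read off from~$K$. Thus $Z'\oplus K$ computes the whole construction and with it~$B$.

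Only new elements are ever locked. Hence all later orders are admissible extensions of any given condition. This yields $\min V_e^K=v_e$, so that $(Z\oplus K,W)$ is good. It also shows that, once $z$ is present, nothing is ever inserted between $z$ and the beginning of its block. Send $z$ to the pair of the element of $1+L$ that corresponds to this beginning and the distance of $z$ from it. This is an embedding of $K$ into $(1+L)\times\omega$ in~$\M'$, so $K$ is bounded.

Finally, assume that $D_e^K$ is non-empty. Then (2) has put some $z$ into this set. No element of $D_e^K$ lies in a lower block of the condition from~(2), and only finitely many elements of $K$ lie below $z$ in the same block. So $D_e^K$ has a minimum. It follows that $(Z\oplus K,W+K)$ is good.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $\M\vDash\RCA+\IS+\neg\ACA$ be countable. Consider a set $X\in\M$ and a well-order $W_0$ of~$\M$. Then there is a model $\N\vDash\WKL+\IS$ with the same first-order part such that
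\begin{enumerate}[label=(\alph*)]
\item $\N$ contains $X$ and~$W_0$, and $W_0$ is a well-order in~$\N$,
\item we have $\N'=\M'$,
\item the same linear orders are bounded with respect to $\N$ and to~$\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $W_0$ is non-empty. Then $(Z_0,W_0)$ is good for $Z_0=X\oplus W_0$. Outside of the model, we build a sequence of good pairs $(Z_i,W_i)$ for $i\in\omega$, each of which arises from the previous one by one of the last three lemmas. As $\M$ is countable, we can arrange that the following instances are all treated at some point:
\begin{itemize}
\item in Lemma~\ref{lem:path}, each infinite binary tree that is computable from some~$Z_i$,
\item in Lemma~\ref{lem:descend}, each linear order that is computable from some $Z_i$ and not bounded with respect to~$\M$,
\item in Lemma~\ref{lem:invert}, each well-order $L$ of $\M$ and each $B\in\M'$.
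\end{itemize}
Let $\N$ consist of the sets that are computable from some~$Z_i$. A formula that is $\Sigma^0_2$ in $Z_i$ is $\Sigma^0_1$ in $Z_i'\in\M'$. So we have $\N\vDash\RCA+\IS$ and $\N'\subseteq\M'$. The first kind of step ensures $\N\vDash\WKL$, and the third ensures $\M'\subseteq\N'$. Each $W_i$ is a well-order in~$\N$, since it is a suborder of $W_j$ for all $j\geq i$ and the pairs $(Z_j,W_j)$ are good. This proves (a) and~(b).

By the second kind of step, every well-order of $\N$ is bounded with respect to~$\M$. By the third, every well-order of $\M$ embeds into some~$W_i$, by a map in $\M'=\N'$. We get~(c) by composing embeddings.
\end{proof}

\section{Conservativity for well-ordering principles of finite type}\label{sect:main}

In this section, we combine the two constructions and show that the result depends on the uniformity of ptykes.

\begin{theorem}\label{thm:main}
Let $n_1,\ldots,n_k$ be natural numbers. If $\WKL$ proves a statement
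\begin{equation*}
\forall P_1\ldots\forall P_k\Big(\bigwedge_{1\leq i\leq k}\text{``$P_i$ is an $n_i$-ptyx''}\to\psi(P_1,\ldots,P_k)\Big)\quad\text{with}\quad\psi\in\Pi^1_1,
\end{equation*}
then so does $\RCA$. Here $\psi$ may contain further free variables.
\end{theorem}
\begin{proof}
Assume that $\RCA$ does not prove the statement. Then there is a countable model $\M\vDash\RCA$ with $n_i$-ptykes $P_i$ for which $\psi$ fails. Let $X\in\M$ be the join of the~$P_i$, the other parameters and the sets that witness this failure. We identify each $P_i$ with its tree, which it computes. It suffices to find a model $\N\vDash\WKL$ with the same first-order part that contains $X$ and in which each $P_i$ is an $n_i$-ptyx. Indeed, arithmetical statements about $X$ have the same truth value in both models, so that $\psi$ fails in~$\N$.

If $\M$ satisfies~$\ACA$, we take $\N=\M$. If it does not satisfy~$\IS$, we use Theorem~\ref{thm:weak}. In the remaining case, Proposition~\ref{prop:safe} shows that the $P_i$ are safe and that $W_0=\Lambda(P_1)+\ldots+\Lambda(P_k)$ is a well-order of~$\M$. Take $\N$ as in Theorem~\ref{thm:strong}. By part~(a), the $P_i$ are locally well-ordered in~$\N$. By parts (b) and~(c), they are safe with respect to~$\N$. So they are ptykes in~$\N$, again by Proposition~\ref{prop:safe}.
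\end{proof}

\begin{corollary}
Let $\Gamma$ be a set of sentences, each of which is $\Sigma^1_1$ or asserts that a given program computes a ptyx of a given finite type. Then $\WKL+\Gamma$ is conservative over $\RCA+\Gamma$ for the statements~(\ref{eq:main}), and in particular for the well-ordering principles~(\ref{eq:higher}). Weak K\H{o}nig's lemma is not equivalent to any of these statements over $\RCA+\Gamma$, unless this theory proves it.
\end{corollary}
\begin{proof}
A proof uses finitely many sentences from~$\Gamma$. These can be moved into the premise of~(\ref{eq:main}) or absorbed by~$\psi$, since being the output of a program is arithmetical. For $m=0$, statement~(\ref{eq:higher}) has the form~(\ref{eq:main}). For $m>0$, it says that $\Phi(P)$ is an $m$-preptyx and that $\Phi(P)(Q)$ is a well-order, for every $n$-ptyx $P$ and every $(m-1)$-ptyx~$Q$. This has the required form as well (the empty tree is a ptyx, so there always is a~$Q$). Finally, a statement that is equivalent to weak K\H{o}nig's lemma is provable in $\WKL+\Gamma$ and hence in $\RCA+\Gamma$.
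\end{proof}

The transformation $\Phi$ in the conclusion of~(\ref{eq:higher}) need not be functorial. In the premise, on the other hand, computability cannot replace functoriality.

\begin{proposition}\label{prop:sharp}
There is a computable transformation $\Phi$ of linear orders such that
\begin{equation*}
\text{``$\Phi$ maps well-orders to well-orders''}\to0=1
\end{equation*}
is provable in $\WKL$ but not in~$\RCA$.
\end{proposition}
\begin{proof}
Let $T$ be a computable binary tree without computable paths that is infinite, provably in~$\RCA$ (e.\,g., the tree of diagonally non-computable sequences). For a linear order $X$ with field $A\subseteq\mathbb N$, let $\Phi(X)$ be the set $\{n\,|\,A[n]\in T\}$ with the reverse of the usual order. If $X$ is computable, $\Phi(X)$ is finite. So the premise holds in the $\omega$-model of computable sets. In~$\WKL$, take a path $A$ through~$T$, and let $X$ be $A$ with the usual order. Then $X$ is a well-order while $\Phi(X)$ is not.
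\end{proof}

\begin{thebibliography}{99}

\bibitem{belanger} D.~R. Belanger, \emph{Conservation theorems for the cohesiveness principle}, arXiv:2212.13011.

\bibitem{bcdf} G.~Buriola, G.~Cozzi, A.~Dammrau and A.~Freund, \emph{Well-ordering principles over recursive comprehension}, arXiv:2610.26336.

\bibitem{freund-bh} A.~Freund, \emph{Computable aspects of the Bachmann-Howard principle}, J. Math. Log. \textbf{20} (2020), article no.~2050006.

\bibitem{freund-pilot} A.~Freund, \emph{Well ordering principles and $\Pi^1_4$-statements: a pilot study}, J. Symb. Log. \textbf{86} (2021), 709--745.

\bibitem{freund-zoo} A.~Freund, \emph{Dilators and the reverse mathematics zoo}, arXiv:2404.06872.

\bibitem{fu} A.~Freund and P.~Uftring, \emph{More conservativity for weak K\H{o}nig's lemma}, arXiv:2410.20591.

\bibitem{friedberg} R.~Friedberg, \emph{A criterion for completeness of degrees of unsolvability}, J. Symb. Log. \textbf{22} (1957), 159--160.

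\bibitem{girard-pi2} J.-Y. Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Ann. Math. Logic \textbf{21} (1981), 75--219.

\bibitem{girard-I} J.-Y. Girard, \emph{Proof theory and logical complexity, volume 1}, Bibliopolis, Naples, 1987.

\bibitem{girard-II} J.-Y. Girard, \emph{Proof theory and logical complexity II}, manuscript, 1982.

\bibitem{hajek} P.~H\'ajek, \emph{Interpretability and fragments of arithmetic}, Arithmetic, proof theory, and computational complexity, Oxford University Press, 1993, pp.~185--196.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, Berlin, 1993.

\bibitem{hirst} J.~L. Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Ann. Pure Appl. Logic \textbf{66} (1994), 1--18.

\bibitem{js} C.~G. Jockusch and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

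\bibitem{ky} A.~P. Kreuzer and K.~Yokoyama, \emph{On principles between $\Sigma_1$- and $\Sigma_2$-induction, and monotone enumerations}, J. Math. Log. \textbf{16} (2016), article no.~1650004.

\bibitem{mm} A.~Marcone and A.~Montalb\'an, \emph{The Veblen functions for computability theorists}, J. Symb. Log. \textbf{76} (2011), 575--602.

\bibitem{simpson} S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{sty} S.~G. Simpson, K.~Tanaka and T.~Yamazaki, \emph{Some conservation results on weak K\"onig's lemma}, Ann. Pure Appl. Logic \textbf{118} (2002), 87--114.

\bibitem{uftring} P.~Uftring, \emph{Weak and strong versions of effective transfinite recursion}, Ann. Pure Appl. Logic \textbf{174} (2023), article no.~103232.

\end{thebibliography}

\end{document}
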